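\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Bounded partial quotients in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $d\ge2$, we determine which vectors have an exponentially convergent unimodular continued fraction expansion with bounded positive partial quotients, and we compute the optimal exponent of convergence. In contrast with dimension one, almost every vector has such an expansion, with exponent as close as we like to Dirichlet's. To prove this, we steer an orbit in the space of lattices using a Margulis function that looks into the future. We also show that almost every vector, and almost every point on a Diophantine planar line, becomes badly approximable when suitable weights are allowed to drift very slowly.
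\end{abstract}
\maketitle

\section{Introduction}

\subsection{Multidimensional continued fractions}

An irrational number has bounded partial quotients if and only if it is badly approximable, and such numbers form a null set. This equivalence has been carried to higher dimensions in more than one way. German characterised the lattices of positive norm minimum by the boundedness of the determinants of the facets of their Klein polyhedra; see \cite[Theorem 39]{Ger}. Akhunzhanov and Moshchevitin \cite{AM} characterised badly approximable vectors by the boundedness of ratios attached to consecutive best approximations. In both cases the bounded objects are again rare.

The oldest generalisation of continued fractions, going back to Jacobi and Perron, uses products of non-negative unimodular matrices \cite{Schw}. We work with the common output of such algorithms. Here $|\cdot|$ is the Euclidean norm, and $\langle x\rangle$ is the distance from a number or vector $x$ to the nearest integer point.

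\begin{defn}
An \emph{expansion} of $\alpha\in\R^d$ is a sequence $(B_n)_{n\ge0}$ in $\GL_{d+1}(\Z)$ with the following properties. The columns of $B_n$ are vectors $(p_{n,i},q_{n,i})\in\Z^d\times\N$, where $0\le i\le d$; the vector $(\alpha,1)$ is a non-negative combination of these columns; and the \emph{partial quotients} $M_n=B_n^{-1}B_{n+1}$ have non-negative entries. The expansion is \emph{bounded} if the $M_n$ have strictly positive entries and take only finitely many values. It has \emph{exponent} $\delta>0$ if
\[
\sup_{n,i}\ q_{n,i}^{\delta}\,|q_{n,i}\alpha-p_{n,i}|<\infty .
\]
\end{defn}

Strict positivity prevents one from hiding a large partial quotient in a long run of subtractions. When $d=1$, a number has a bounded expansion if and only if it is badly approximable. The quantity $1+\delta$ corresponds to the uniform approximation exponent of Lagarias \cite{Lag}. A positive exponent is a form of the Pisot condition, which underlies the non-stationary Markov partitions of \cite{ABMST}. Some classical algorithms are known to have a positive exponent almost everywhere when $d\le3$, and numerical evidence suggests that they lose this property in high dimensions \cite{BST}. If a given algorithm is ergodic and has unbounded partial quotients, then the vectors for which its partial quotients stay bounded form a null set.

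For $d\ge2$, however, no algorithm is canonical, and a vector has many expansions. The intrinsic problem is therefore the following: \emph{which vectors have a bounded expansion, of a given exponent?} We know of no earlier answer, nor of a place where the question is posed in exactly this form. Let $\delta_{\mathrm b}(\alpha)$ be the supremum of the exponents of the bounded expansions of $\alpha$, with $\delta_{\mathrm b}(\alpha)=0$ if none has a positive exponent.

The \emph{simultaneous exponent} $\lambda(\alpha)$ is the supremum of the $w$ such that $\langle q\alpha\rangle<q^{-w}$ for infinitely many $q\in\N$. The \emph{dual exponent} $\omega(\alpha)$ is the supremum of the $w$ such that $\langle k\cdot\alpha\rangle<|k|^{-w}$ for infinitely many $k\in\Z^d$. Dirichlet's theorem gives $\lambda(\alpha)\ge1/d$ and $\omega(\alpha)\ge d$. By Khintchine's transference principle, equality holds in one if and only if it holds in the other. Otherwise $\alpha$ is called \emph{very well approximable}.

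\begin{thm}\label{main}
Let $d\ge2$. For every $\alpha\in\R^d$,
\[
\delta_{\mathrm b}(\alpha)=\max\Bigl\{0,\ \min\Bigl\{\frac1{\omega(\alpha)},\ \frac{1-\lambda(\alpha)}{d-1}\Bigr\}\Bigr\}.
\]
\end{thm}

Neither term in the minimum is redundant. For $d=2$ and $2<\omega<\infty$, transference gives $\omega/(\omega+2)\le\lambda\le(\omega-1)/2$, and Jarn\'ik showed that both extremes occur; see \cite{Ger}. The first term is the smaller one at the left extreme, and the second at the right.

\begin{cor}\label{cases}
Let $d\ge2$ and $\alpha\in\R^d$.
\begin{enumerate}[(i)]
\item There is a bounded expansion of $\alpha$ with some positive exponent if and only if $\lambda(\alpha)<1$ and $\omega(\alpha)<\infty$.
\item There is a bounded expansion of $\alpha$ with each exponent $\delta<1/d$ if and only if $\alpha$ is not very well approximable.
\item There is a bounded expansion of $\alpha$ with exponent $1/d$ if and only if $\alpha$ is badly approximable, that is, $\inf_q q^{1/d}\langle q\alpha\rangle>0$.
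\end{enumerate}
\end{cor}

The condition in (ii) holds for almost every $\alpha$, and for almost every point of a non-degenerate submanifold \cite{KM98}. It also holds whenever $1,\alpha_1,\dots,\alpha_d$ are algebraic and linearly independent over $\mathbb Q$ \cite{Sch}. Moreover, one finite set of partial quotients serves all of these vectors at once.

\begin{thm}\label{alphabet}
Let $d\ge2$ and $0<\delta<\delta_1\le1/d$. There is a finite set $\cS\subset\SL_{d+1}(\Z)$ of matrices with positive entries such that every $\alpha\in\R^d$ satisfying
\begin{equation}\label{dio}
\omega(\alpha)\le1/\delta_1,\qquad \lambda(\alpha)\le1-(d-1)\delta_1
\end{equation}
has an expansion of exponent $\delta$ whose partial quotients all lie in $\cS$.
\end{thm}

The \emph{limit set} of $\cS$ is the set of points of $\mathbb P^d(\R)$ that lie in all of the cones $M_0\cdots M_n\R_{\ge0}^{d+1}$, for some sequence $(M_n)$ in $\cS$.

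\begin{cor}\label{fat}
For $d\ge2$, there is a finite set of positive matrices in $\SL_{d+1}(\Z)$ whose limit set has positive Lebesgue measure and contains no rational point.
\end{cor}

This is impossible for $d=1$. For comparison, Skenderi \cite{Ske} constructs finitely generated Anosov subsemigroups of transverse groups with nearly full critical exponent, while Wen \cite{Wen} shows that the endpoints of Morse rays are negligible for certain groups that are not Anosov.

\subsection{Bounded paths in the space of lattices}

Let $X$ be the space of unimodular lattices in $V=\R^d\times\R$, and put
\[
\Lambda_\alpha=\{(q\alpha-p,\,q):p\in\Z^d,\ q\in\Z\},\qquad
a_s(x,y)=(e^sx,\,e^{-ds}y).
\]
By Dani's correspondence \cite{Dani}, the ray $\{a_s\Lambda_\alpha:s\ge0\}$ is bounded if and only if $\alpha$ is badly approximable. When $d\ge2$ the centraliser of $a_s$ is large, and we can use it to go around the excursions of this ray. Given $0<\delta<1/d$, a number $R>0$ and a unit vector $\theta\in\R^d$, define
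\[
T_\theta x=x+(e^{(1-d\delta)R}-1)(x\cdot\theta)\theta,\qquad
g_\theta(x,y)=(e^{\delta R}T_\theta x,\ e^{-R}y).
\]
The map $g_\theta$ has determinant one and commutes with $a_s$. It expands every vector of $\R^d\times\{0\}$ by a factor of at least $e^{\delta R}$.

\begin{thm}\label{steer}
Let $d\ge2$ and $0<\delta<\delta_1\le1/d$. There exist $R>0$ and a compact set $\cK\subset X$ with the following property. If $\alpha$ satisfies \eqref{dio}, then there are unit vectors $\theta_1,\theta_2,\dots$ such that
\[
g_{\theta_n}\cdots g_{\theta_1}\Lambda_\alpha\in\cK\qquad\text{for all sufficiently large }n.
\]
\end{thm}

The proof uses a height function of the kind introduced by Eskin, Margulis and Mozes \cite{EMM}, and developed in \cite{EM,BQ,KKLM}. The usual contraction inequality fails here, since every $g_\theta$ shortens the vectors on the last axis. We recover it by integrating the heights along the whole future ray, with discount rates that match \eqref{dio}.

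\subsection{Drifting weights}

The matrices $g_\theta$ do not commute with each other. For typical $\alpha$, diagonal matrices are enough, and the path can stay very near to a prescribed ray. A \emph{weight} is a vector $w\in\R_{>0}^d$ whose entries sum to one.

\begin{defn}
A vector $\alpha\in\R^d$ is \emph{nearly $w$-badly approximable} if there are decreasing functions $\psi_1,\dots,\psi_d:[1,\infty)\to\R_{>0}$ such that
\[
\psi_1(q)\cdots\psi_d(q)=\frac1q,\qquad
|\log\psi_i(q)+w_i\log q|\le(\log q)^{o(1)}\quad(q\to\infty),
\]
and
\begin{equation}\label{bad}
\inf_{q\in\N}\ \max_{1\le i\le d}\frac{\langle q\alpha_i\rangle}{\psi_i(q)}>0 .
\end{equation}
\end{defn}

For any one choice of the $\psi_i$, almost no $\alpha$ satisfies \eqref{bad}, by a theorem of Gallagher \cite{Gal}. The next result shows that the exceptional null sets together have full measure.

\begin{thm}\label{drift}
\leavevmode
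\begin{enumerate}[(a)]
\item Let $d\ge2$ and let $w$ be a weight. Then almost every $\alpha\in\R^d$ is nearly $w$-badly approximable.
\item Let $(a,b)\in\R^2$ with $\lambda(a,b)<\infty$, and let $J$ be a compact interval. There is $c>0$ such that, for each weight with $w_1<cw_2$, the point $(ax+b,x)$ is nearly $w$-badly approximable for almost every $x\in J$.
\end{enumerate}
\end{thm}

Thus a typical $\Lambda_\alpha$ stays bounded along a suitable path in the positive cone of the diagonal group. By contrast, for $d=2$ the exceptions to Littlewood's conjecture, for which it stays bounded on the whole cone, have Hausdorff dimension zero \cite{EKL}.

\begin{remark}
Our expansions are chosen with knowledge of the whole future of the ray. We do not provide a continued fraction algorithm that finds them. Nor do we decide in general whether the supremum $\delta_{\mathrm b}(\alpha)$ is attained.
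\end{remark}

We write $f\ll g$ or $f=O(g)$ if $|f|\le Cg$ for a constant $C$, and $f\asymp g$ if $f\ll g\ll f$.

\subsection{Organisation}
Theorem \ref{steer} is proved in \S\ref{s2}, and Theorem \ref{alphabet} is deduced from it in \S\ref{s3}. In \S\ref{s4} we establish the converse, and complete the proofs of Theorem \ref{main} and the corollaries. Theorem \ref{drift} is proved in \S\ref{s5}, independently of the other sections.

\section{Steering an orbit}\label{s2}

In this section we prove Theorem \ref{steer}.

\subsection{Overview}

The argument has four steps.
\begin{enumerate}
\item \textbf{Depth of the ray.} The hypothesis \eqref{dio} limits the rate at which covolumes of subgroups can decay along $a_s\Lambda_\alpha$.
\item \textbf{A random stretch.} On average over $\theta$, applying $g_\theta$ to a given subgroup is better than moving along the ray, and the gain exceeds that rate of decay.
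\item \textbf{Few competitors.} At each future time, either at most one subgroup of each rank matters, or the lattice is in no danger at that time.
\item \textbf{A greedy choice.} Integrating over future times gives a function that contracts on average. At each step we choose a $\theta$ that does at least as well as the average.
\end{enumerate}

\subsection{Covolumes}

For $0<\delta\le1/d$, put $b_0(\delta)=0$ and
\[
b_1(\delta)=\frac{(d-1)(1-d\delta)}{2-(d-1)\delta},\qquad
b_k(\delta)=(d+1-k)\,\frac{1-d\delta}{1+\delta}\quad(2\le k\le d+1).
\]
For $1\le k\le d$, the function $b_k$ is strictly decreasing. For fixed $\delta$, the sequence $b_0,\dots,b_{d+1}$ is concave. Indeed, it is linear from $k=2$ onwards, and direct calculation gives
\[
\frac{d-1}2\cdot\frac{1-d\delta}{1+\delta}\le b_1(\delta)\le d\cdot\frac{1-d\delta}{1+\delta},
\]
which is concavity at $k=1$ and at $k=2$.

A subspace $W\subseteq V$ is \emph{$\Lambda$-rational} if it is spanned by $W\cap\Lambda$. For $g\in\SL(V)$, we then write $\|gW\|$ for the covolume of $g(W\cap\Lambda)$ in $gW$. If $\dim W=k$, this is the Euclidean norm of $gw\in\bigwedge^kV$, where $w$ is the exterior product of a basis of $W\cap\Lambda$. It equals $1$ when $k\in\{0,d+1\}$. We shall use the inequality \cite[Lemma 5.6]{EMM}
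\begin{equation}\label{submod}
\|g(W_1\cap W_2)\|\cdot\|g(W_1+W_2)\|\le\|gW_1\|\cdot\|gW_2\|.
\end{equation}

\begin{lemma}\label{depth}
Suppose that $\alpha$ satisfies \eqref{dio}, and let $\eps>0$. Then, for $s\ge0$ and every $\Lambda_\alpha$-rational subspace $W$ of dimension $k\in\{1,\dots,d\}$,
\[
\|a_sW\|\gg_{\alpha,\eps}e^{-(b_k(\delta_1)+\eps)s}.
\]
\end{lemma}

\begin{proof}
Let $\ell>1-(d-1)\delta_1$, and let $(x,q)\in\Lambda_\alpha$ be non-zero. If $q=0$ then $|a_s(x,q)|\ge1$. Otherwise $|x|\gg|q|^{-\ell}$, so
\[
|a_s(x,q)|\ge(e^s|x|)^{\frac1{1+\ell}}(e^{-ds}|q|)^{\frac\ell{1+\ell}}\gg\exp\Bigl(-\frac{d\ell-1}{1+\ell}\,s\Bigr).
\]
As $\ell\to1-(d-1)\delta_1$, the rate tends to $b_1(\delta_1)$. This settles the case $k=1$.

The lattice dual to $a_s\Lambda_\alpha$ consists of the vectors
\[
(e^{-s}h,\ e^{ds}(r-h\cdot\alpha)),\qquad h\in\Z^d,\ r\in\Z .
\]
If $h=0\ne r$ then such a vector has length at least $1$. If $h\ne0$ and $\varpi>1/\delta_1$ then $|r-h\cdot\alpha|\gg|h|^{-\varpi}$, so its length is at least
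\[
(e^{-s}|h|)^{\frac\varpi{1+\varpi}}(e^{ds}|r-h\cdot\alpha|)^{\frac1{1+\varpi}}\gg\exp\Bigl(-\frac{\varpi-d}{1+\varpi}\,s\Bigr).
\]
As $\varpi\to1/\delta_1$, the rate tends to $(1-d\delta_1)/(1+\delta_1)$. Now $\|a_sW\|$ is also the covolume of the annihilator of $a_sW$ in the dual lattice, which has rank $d+1-k$. By Minkowski's first theorem, this covolume is at least a constant times the $(d+1-k)$th power of the length of a shortest non-zero dual vector. This gives the claim for $k\ge2$.
\end{proof}

Fix $0<\delta<\delta_1\le1/d$, and put
\[
\sigma_1=\frac{2-(d-1)\delta}{d+1},\qquad\sigma_k=\frac{1+\delta}{d+1}\quad(2\le k\le d).
\]
Integrals over $\theta$ are taken with respect to the uniform probability measure on the unit sphere of $\R^d$.

\begin{lemma}\label{stretch}
Let $1\le k\le d$ and $0\ne w\in\bigwedge^kV$. For $R>0$ and $s\ge0$,
\[
\int|a_sg_\theta w|^{-1/2}\dd\theta\ll_d e^{-b_k(\delta)\sigma_kR/2}\,|a_{s+\sigma_kR}\,w|^{-1/2}.
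\]
\end{lemma}

\begin{proof}
Let $z\in\bigwedge^j\R^d$ with $1\le j\le d$, and let $\iota_\theta z$ be its contraction with $\theta$. The component of $z$ in $\theta\wedge\bigwedge^{j-1}\R^d$ has norm $|\iota_\theta z|$, and $T_\theta$ multiplies this component by $e^{(1-d\delta)R}$ while fixing the orthogonal one. Summing $|\iota_\theta z|^2$ over an orthonormal basis gives $j|z|^2$, so the linear map $\theta\mapsto\iota_\theta z$ has norm at least $|z|/\sqrt d$. If $e(z)$ is a unit vector at which this norm is attained, then
\begin{equation}\label{Tz}
|T_\theta z|\ge d^{-1/2}\,|\theta\cdot e(z)|\,e^{(1-d\delta)R}\,|z|\qquad\text{for all }\theta.
\end{equation}

Let $u=(0,1)\in V$, and write $w=w'+w''\wedge u$ with $w'\in\bigwedge^k\R^d$ and $w''\in\bigwedge^{k-1}\R^d$. Then
\begin{equation}\label{as}
|a_sw|^2=e^{2ks}|w'|^2+e^{-2(d+1-k)s}|w''|^2 .
\end{equation}
Put $\chi(\theta)=d^{-1/2}\min\{|\theta\cdot e(w')|,|\theta\cdot e(w'')|\}$, omitting the second term if $k=1$. By \eqref{Tz},
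\[
|(g_\theta w)'|\ge\chi(\theta)e^{x_kR}|w'|,\qquad
|(g_\theta w)''|\ge\chi(\theta)e^{-y_kR}|w''|,
\]
where $x_k=1-(d-k)\delta$, $y_1=1$, and $y_k=(d+1-k)\delta$ for $k\ge2$. The numbers $b_k$ and $\sigma_k$ were defined so that
\[
x_k=(k+b_k(\delta))\sigma_k,\qquad y_k=(d+1-k-b_k(\delta))\sigma_k .
\]
Hence \eqref{as} gives
\[
|a_sg_\theta w|\ge\chi(\theta)\,e^{b_k(\delta)\sigma_kR}\,|a_{s+\sigma_kR}\,w|.
\]
Finally $\int\chi(\theta)^{-1/2}\dd\theta\ll_d1$, since $|\theta\cdot e|^{-1/2}$ is integrable for a unit vector $e$.
\end{proof}

\subsection{A Margulis function that looks ahead}

Choose $\eta>0$ so small that the numbers
\[
\beta_k=b_k(\delta_1)+\eta k(d+1-k)\qquad(0\le k\le d+1)
\]
satisfy $\beta_k<b_k(\delta)$ for $1\le k\le d$. Put
\[
\gamma=\min_{1\le k\le d}(b_k(\delta)-\beta_k)\sigma_k>0 .
\]
For $\Lambda\in X$, $s\ge0$ and a $\Lambda$-rational subspace $W$ of dimension $k$, define
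\[
N_s(W)=\exp\bigl(\beta_ks+3Rk(d+1-k)\bigr)\,\|a_sW\|.
\]
The two trivial subspaces have $N_s=1$. Let $\fm_s(\Lambda)$ be the minimum of $N_s(W)$ over the non-trivial $\Lambda$-rational subspaces, and set
\[
\Phi(\Lambda)=\int_0^\infty\fm_s(\Lambda)^{-1/2}\dd s\in(0,\infty].
\]

\begin{prop}\label{contract}
If $R$ is sufficiently large in terms of $d$ and $\gamma$, then for all $\Lambda\in X$,
\[
\int\Phi(g_\theta\Lambda)\dd\theta\le\frac12\Phi(\Lambda)+\frac2\eta .
\]
\end{prop}

\begin{proof}
Fix $\Lambda$ and $s$. The map $g_\theta$ is symmetric, and any product of its eigenvalues, taken with multiplicity, lies in $[e^{-R},e^R]$. It also commutes with $a_s$. Regarding $g_\theta W$ as a $g_\theta\Lambda$-rational subspace, we therefore have
\begin{equation}\label{lip}
e^{-R}N_s(W)\le N_s(g_\theta W)\le e^RN_s(W).
\end{equation}
Call a non-trivial $\Lambda$-rational subspace $W$ a \emph{competitor} if $N_s(W)\le e^{2R}\fm_s(\Lambda)$. This notion does not depend on $\theta$. By \eqref{lip}, the minimum $\fm_s(g_\theta\Lambda)$ is attained at $g_\theta W$ for some competitor $W$.

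Suppose first that there is at most one competitor in each dimension. If $W$ is the competitor of dimension $k$, then Lemma \ref{stretch} gives
\[
\int N_s(g_\theta W)^{-1/2}\dd\theta
\ll_d e^{-(b_k(\delta)-\beta_k)\sigma_kR/2}N_{s+\sigma_kR}(W)^{-1/2}.
\]
Summing over the competitors,
\begin{equation}\label{case1}
\int\fm_s(g_\theta\Lambda)^{-1/2}\dd\theta\le C_d\,e^{-\gamma R/2}\sum_{k=1}^d\fm_{s+\sigma_kR}(\Lambda)^{-1/2}.
\end{equation}

Suppose instead that $W_1\ne W_2$ are competitors of the same dimension $k$. Their intersection and sum have dimensions $k-j$ and $k+j$, for some $j\ge1$. By \eqref{submod} and the concavity of $b_0(\delta_1),\dots,b_{d+1}(\delta_1)$,
\[
N_s(W_1\cap W_2)\,N_s(W_1+W_2)\le e^{-2j^2(\eta s+3R)}N_s(W_1)N_s(W_2).
\]
Thus one of the two factors on the left is at most $e^{-\eta s-R}\fm_s(\Lambda)$. This is less than $\fm_s(\Lambda)$, so the corresponding subspace is trivial and the factor equals $1$. Hence $\fm_s(\Lambda)\ge e^{\eta s+R}$, and \eqref{lip} gives
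\begin{equation}\label{case2}
\fm_s(g_\theta\Lambda)^{-1/2}\le e^{-\eta s/2}\qquad\text{for all }\theta.
\end{equation}

For each $s$, one of \eqref{case1} and \eqref{case2} holds. Integrating over $s\ge0$, and noting that $\sigma_k>0$, we obtain
\[
\int\Phi(g_\theta\Lambda)\dd\theta\le dC_d\,e^{-\gamma R/2}\Phi(\Lambda)+2/\eta .
\]
It remains to take $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steer}]
Fix $R$ as in Proposition \ref{contract}. Lemma \ref{depth} with $\eps=\eta/2$ gives $\fm_s(\Lambda_\alpha)\gg_\alpha e^{\eta s/2}$, so $\Phi(\Lambda_\alpha)<\infty$. Put $\Lambda_0=\Lambda_\alpha$. By the proposition, we can choose $\theta_1,\theta_2,\dots$ in turn so that the lattices $\Lambda_n=g_{\theta_n}\Lambda_{n-1}$ satisfy
\[
\Phi(\Lambda_n)\le\tfrac12\Phi(\Lambda_{n-1})+2/\eta .
\]
Then $\Phi(\Lambda_n)\le2^{-n}\Phi(\Lambda_\alpha)+4/\eta$, which is at most $5/\eta$ for large $n$.

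If $v$ is a non-zero vector of a lattice $\Lambda$, then $\fm_s(\Lambda)\ll|v|$ for $0\le s\le1$, so $\Phi(\Lambda)\gg|v|^{-1/2}$. Here the constants depend only on $d,\delta,\delta_1$. By Mahler's criterion, the set $\{\Phi\le5/\eta\}$ has compact closure, and we take this closure as $\cK$.
\end{proof}

\section{From bounded paths to continued fractions}\label{s3}

We begin with a known fact about totally ordered groups \cite{Ell}, whose short proof we include.

\begin{lemma}\label{order}
Let $\ell:\Z^r\to\R$ be an injective homomorphism, and call an element \emph{positive} if its image is positive. Given finitely many positive elements, there is a basis of positive elements in which they all have non-negative coordinates.
\end{lemma}

\begin{proof}
Changing signs gives a basis $e_1,\dots,e_r$ of positive elements. If $\ell(e_i)>\ell(e_j)$, then replacing $e_i$ by $e_i-e_j$ gives another such basis, whose non-negative span is larger. It therefore suffices to treat one positive element $\sum c_ie_i$ by moves of this kind.

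Suppose that some coordinate is negative. Then some coordinate is positive. Let $c_i>0$ be the largest coordinate and $c_j<0$ the smallest. One of the two moves involving $e_i$ and $e_j$ is available, and it replaces either $c_i$ or $c_j$ by $c_i+c_j$, which lies strictly between them. This decreases the difference between the largest and smallest coordinates, or else preserves it and decreases the number of coordinates attaining one of these extremes. The process must therefore stop.
\end{proof}

\begin{prop}\label{convert}
Let $\delta,R>0$, and let $\cK\subset X$ be compact. Let $\cG\subset\SL(V)$ be a compact set of maps of the form $(x,y)\mapsto(Sx,e^{-R}y)$, where $|Sx|\ge e^{\delta R}|x|$ for all $x$. Then there is a finite set $\cS\subset\SL_{d+1}(\Z)$ of positive matrices with the following property. If $g_1,g_2,\ldots\in\cG$ and $g_n\cdots g_1\Lambda_\alpha\in\cK$ for all large $n$, then $\alpha$ has an expansion of exponent $\delta$ with partial quotients in $\cS$.
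\end{prop}

\begin{proof}
Let $\cY$ be the set of $\Lambda\in\cK$ for which there is a sequence $(g_n)$ in $\cG$ with $g_n\cdots g_1\Lambda\in\cK$ for all $n$. A diagonal argument shows that $\cY$ is compact. Write $u=(0,1)$ and $h(x,y)=y$.

Let $\Lambda\in\cY$. No non-zero $\xi$ in the dual lattice $\Lambda^*$ vanishes on $u$, since the dual action of $g_n\cdots g_1$ would send such a $\xi$ to zero in the limit, contrary to Mahler's criterion. Thus $\xi\mapsto\xi(u)$ is injective on $\Lambda^*$. As $h(u)>0$, the functional $h$ lies in the interior of the cone spanned by finitely many $\xi\in\Lambda^*$ with $\xi(u)>0$. By Lemma \ref{order}, we may take these to form a basis of $\Lambda^*$. The dual basis $v_0,\dots,v_d$ of $\Lambda$ then satisfies $h(v_i)>0$, and $u$ is a combination of the $v_i$ with positive coefficients.

These conditions are open. By compactness, there is a constant $C$ such that every $\Lambda\in\cY$ has a basis, of determinant $+1$, with
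\begin{equation}\label{basis}
|v_i|\le C,\qquad h(v_i)\ge1/C,\qquad u=\sum_ix_iv_i,\quad x_i\ge1/C .
\end{equation}
Enlarging $C$, we may assume that the coordinates of any unit vector in such a basis are at most $C$ in absolute value. Fix $L\in\N$ with $e^{LR}>2C^4$.

Now let $\alpha$ and $(g_n)$ be as in the statement, and put $G_n=g_n\cdots g_1$. Then $G_n\Lambda_\alpha\in\cY$ for all $n\ge n_0$, say. For $j\ge0$ let $n_j=n_0+jL$, and let $D_j$ be the matrix of a basis of $G_{n_j}\Lambda_\alpha$ satisfying \eqref{basis}. The columns of $G_{n_j}^{-1}D_j$ form a basis of $\Lambda_\alpha$. Write them as $(q_{j,i}\alpha-p_{j,i},q_{j,i})$, and let $B_j\in\GL_{d+1}(\Z)$ have the columns $(p_{j,i},q_{j,i})$. By \eqref{basis},
\[
C^{-1}e^{n_jR}\le q_{j,i}\le Ce^{n_jR},\qquad|q_{j,i}\alpha-p_{j,i}|\le Ce^{-\delta n_jR}\ll q_{j,i}^{-\delta}.
\]
The map $(p,q)\mapsto(q\alpha-p,q)$ sends $(\alpha,1)$ to $u$, and $G_{n_j}$ preserves the ray through $u$. So $(\alpha,1)$ is a positive combination of the columns of $B_j$.

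It remains to examine the partial quotient
\[
M_j=B_j^{-1}B_{j+1}=D_j^{-1}\,G_{n_j}G_{n_{j+1}}^{-1}\,D_{j+1}\in\SL_{d+1}(\Z).
\]
If $v$ is a column of $D_{j+1}$, then $G_{n_j}G_{n_{j+1}}^{-1}v=e^{LR}h(v)u+v'$, where $|v'|\le C$. The coordinates of this vector in the basis $D_j$ lie between $e^{LR}C^{-2}-C^2>0$ and $(e^{LR}+1)C^2$. Hence $M_j$ belongs to a finite set of positive matrices which does not depend on $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alphabet}]
Apply Proposition \ref{convert} with $\cG=\{g_\theta:|\theta|=1\}$, and with $R$ and $\cK$ from Theorem \ref{steer}.
\end{proof}

\section{The converse}\label{s4}

\begin{prop}\label{converse}
If $\alpha\in\R^d$ has a bounded expansion of exponent $\delta>0$, then
\[
\langle k\cdot\alpha\rangle\gg|k|^{-1/\delta}\quad(0\ne k\in\Z^d),\qquad
\langle q\alpha\rangle\gg q^{-1+(d-1)\delta}\quad(q\in\N).
\]
\end{prop}

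\begin{proof}
Put $Q_n=\max_iq_{n,i}$. As the partial quotients are positive and bounded, we have $q_{n,i}\asymp Q_n$ for all $i$, and $Q_n<Q_{n+1}\ll Q_n$. The vectors
\[
v_i=(e_i,q_{n,i}),\qquad e_i=q_{n,i}\alpha-p_{n,i}\qquad(0\le i\le d)
\]
form a basis of $\Lambda_\alpha$, and $|e_i|\ll Q_n^{-\delta}$. Moreover $u=(0,1)=\sum x_iv_i$ with $x_i\ge0$. Comparing last coordinates shows that $x_i\ll1/Q_n$.

Let $k\ne0$, and let $r$ be an integer nearest to $k\cdot\alpha$. The vector $(k,r-k\cdot\alpha)$ is a non-zero element of the dual lattice, so its inner product with some $v_i$ is a non-zero integer. Hence
\[
1\ll|k|\,Q_n^{-\delta}+\langle k\cdot\alpha\rangle\,Q_n .
\]
Choose $n$ with $Q_n\asymp|k|^{1/\delta}$, and with $Q_n$ large enough that the first term on the right can be absorbed. This gives the first inequality.

Next let $(e,q)\in\Lambda_\alpha$ with $q\ge1$ and $|e|=\langle q\alpha\rangle$. Write $(e,q)=\sum c_iv_i$, where the $c_i$ are integers, not all zero. As $(e,q)=qu+(e,0)$, Cramer's rule gives
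\[
c_i=qx_i\pm\det\bigl((e,0),\,(v_j)_{j\ne i}\bigr).
\]
Expand the determinant along its last row. Each non-zero term is the product of one $q_{n,j}$ and a $d\times d$ minor involving $e$ and $d-1$ of the vectors $e_l$. Therefore
\[
1\le\max_i|c_i|\ll\frac q{Q_n}+|e|\,Q_n^{1-(d-1)\delta}.
\]
Choosing $Q_n\asymp q$ large enough to absorb the first term gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cases}]
Let $\delta_1$ be the minimum appearing in Theorem \ref{main}, so that $\delta_1\le1/d$. By Proposition \ref{converse}, the exponent of any bounded expansion is at most $\delta_1$. If $\delta_1>0$, then \eqref{dio} holds, and Theorem \ref{alphabet} provides bounded expansions of every exponent less than $\delta_1$. This proves the theorem, and parts (i) and (ii) of the corollary follow at once.

If $\alpha$ has a bounded expansion of exponent $1/d$, then Proposition \ref{converse} gives $\langle q\alpha\rangle\gg q^{-1/d}$. Conversely, if $\alpha$ is badly approximable then $\{a_s\Lambda_\alpha:s\ge0\}$ is bounded, and Proposition \ref{convert} applies with $\cG=\{a_1\}$, $R=d$ and $\delta=1/d$. This proves (iii).
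\end{proof}

\begin{proof}[Proof of Corollary \ref{fat}]
Take $\cS$ from Theorem \ref{alphabet} with $\delta_1=1/d$, and let $K$ be its limit set, which is compact. For almost every $\alpha$, the direction of $(\alpha,1)$ lies in $B_0K$ for some $B_0\in\GL_{d+1}(\Z)$. Since this group is countable, $K$ has positive measure.

If $K$ contained a rational point, then there would be non-zero vectors $c_0,c_1,\ldots\in\Z_{\ge0}^{d+1}$ with $c_n=M_nc_{n+1}$ and $M_n\in\cS$. The sum of the entries of $c_n$ would be strictly decreasing in $n$, which is absurd.
\end{proof}

\section{Drifting weights}\label{s5}

In this section we prove Theorem \ref{drift}. We show that the times at which a two-parameter diagonal orbit is deep in the cusp form well-separated clusters at every scale, and then we walk around the clusters. Constructions of this type go back to G\'acs \cite{Gacs}; see also \cite{DRS}. To estimate the probability of a cluster, we follow Chow and Yang \cite[\S3]{CY}: a product of translated test functions is passed to the Haar measure by effective equidistribution in a cone, and is then factorised by exponential mixing.

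\subsection{Equidistribution and mixing}

Let $\mu$ be the invariant probability measure on $X$. Let $\cD$ be the algebra of smooth functions on $X$ that are constant outside a compact set. For $F\in\cD$, let $\|F\|$ be the sum of the supremum norms of its derivatives up to a sufficiently large fixed order, taken along a basis of the Lie algebra of $\SL(V)$. For $t\in\R^d$, put
\[
a(t)=\mathrm{diag}(e^{t_1},\dots,e^{t_d},e^{-t_1-\dots-t_d}).
\]
We require the following three results, in which $\eta>0$ does not depend on $F$, $g$ or $t$.

\begin{enumerate}[(A)]
\item (Kleinbock and Margulis \cite[Corollary 3.5]{KM99}.) For $F\in\cD$ and $g\in\SL(V)$,
\[
\int F(g\Lambda)F(\Lambda)\dd\mu=\Bigl(\int F\dd\mu\Bigr)^2+O(\|g\|^{-\eta}\|F\|^2).
\]
\item (Kleinbock and Margulis \cite[Theorem 1.3]{KM12}; see \cite[\S2]{BG} for the dependence on $F$.) Let $\nu$ be a probability measure on $\R^d$ with a smooth, compactly supported density. For $F\in\cD$ and $t\in\R_{>0}^d$,
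\begin{equation}\label{EE}
\int F(a(t)\Lambda_\alpha)\dd\nu(\alpha)=\int F\dd\mu+O\bigl(e^{-\eta\min_it_i}\|F\|\bigr).
\end{equation}
\item (Chow and Yang \cite[Theorem 1.6]{CY}.) Let $d=2$ and $\lambda(a,b)<\infty$, and let $\nu$ be the image under $x\mapsto(ax+b,x)$ of the uniform measure on a compact interval $J$. There is $c\in(0,1)$ such that \eqref{EE} holds whenever $0<t_1\le ct_2$.
\end{enumerate}

Let $\nu$ and $w$ be as in (B), or as in (C) with $w_1<cw_2$. It suffices to prove that $\nu$-almost every $\alpha$ is nearly $w$-badly approximable. For $z=(n,j)\in\R^2$, write $|z|=\max\{|n|,|j|\}$ and
\[
t(z)=nw+j\kappa\,(1,-1,0,\dots,0),\qquad\kappa=\tfrac12\min_iw_i,\qquad a^z=a(t(z)).
\]
We have $\log\|a^z\|\asymp|z|$. After decreasing $\eta$, it follows that for $F\in\cD$,
\begin{align}
\int F(a^z\Lambda)F(a^{z'}\Lambda)\dd\mu&=\Bigl(\int F\dd\mu\Bigr)^2+O(e^{-\eta|z-z'|}\|F\|^2),\label{mix}\\
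\int F(a^z\Lambda_\alpha)\dd\nu&=\int F\dd\mu+O(e^{-\eta n}\|F\|)\qquad(n>0,\ |j|\le\eta n).\label{equi}
\end{align}
There is also a constant $C_0$ such that $\|F\circ a^z\|\ll e^{C_0|z|}\|F\|$, and the product rule gives $\|FF'\|\ll\|F\|\,\|F'\|$.

\subsection{Clusters}

Put $C_1=2C_0+1$, and fix $H\ge2$ with $\eta H\ge2C_1+2$. Let $L_0$ be a large constant and $L_{k+1}=L_k^{3/2}$. In particular, we may assume that
\begin{equation}\label{scales}
L_{k+1}\ge1000HL_k,\qquad\sum_{k\ge0}\frac{24HL_k}{L_{k+1}}\le1 .
\end{equation}

Let $\eps>0$ be small in terms of $L_0$. Take the indicator function of the set of lattices having a non-zero vector shorter than $2\eps$, and convolve it with a fixed smooth probability density supported near the identity of $\SL(V)$. This gives a non-negative $F_0\in\cD$ which equals $1$ on every lattice having a non-zero vector shorter than $\eps$. We have $\|F_0\|\ll1$ uniformly in $\eps$, and $\int F_0\dd\mu\to0$ as $\eps\to0$. Define
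\[
F_{k+1}(\Lambda)=\sum_{\substack{z,z'\in\Z^2,\ |z|,|z'|\le L_{k+1}\\|z-z'|\ge HL_k}}F_k(a^z\Lambda)\,F_k(a^{z'}\Lambda).
\]

\begin{lemma}\label{recursion}
For all $k\ge0$, we have $\|F_k\|\le e^{C_1L_k}$ and $\int F_k\dd\mu\le L_k^{-14}e^{-2^k}$.
\end{lemma}

\begin{proof}
Both bounds hold for $k=0$, by the choice of $L_0$ and $\eps$. Assume them for some $k$. The sum defining $F_{k+1}$ has at most $81L_k^6$ terms, so
\[
\|F_{k+1}\|\ll L_k^6\exp(2C_0L_{k+1}+2C_1L_k).
\]
As $L_0$ is large, this gives $\|F_{k+1}\|\le e^{C_1L_{k+1}}$. For each term, the error in \eqref{mix} is $O(e^{-2L_k})$, and hence at most $e^{-L_k}$. Therefore
\[
\int F_{k+1}\dd\mu\le81L_k^6\bigl(L_k^{-28}e^{-2^{k+1}}+e^{-L_k}\bigr)\le L_k^{-21}e^{-2^{k+1}},
\]
again because $L_0$ is large. Since $L_k^{-21}=L_{k+1}^{-14}$, this completes the induction.
\end{proof}

Given $\alpha$, call $z\in\Z^2$ \emph{$k$-bad} if $F_k(a^z\Lambda_\alpha)\ge1$. By the definition of $F_{k+1}$:
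\begin{equation}\label{rule}
\parbox{0.8\textwidth}{if $z$ is not $(k+1)$-bad, then any two $k$-bad points within distance $L_{k+1}$ of $z$ are less than $HL_k$ apart.}
\end{equation}
A function $P:\R\to\R$ is \emph{$k$-clear} on a set $I\subset\R$ if $(n,\lfloor P(n)\rfloor)$ is not $k$-bad for any $n\in I\cap\Z$.

\begin{lemma}\label{detour}
Let $P$ be $1$-Lipschitz and $(k+1)$-clear on $I$. Then there is a function $\Delta:\R\to[0,6HL_k]$ such that $P+\Delta$ is $k$-clear on $I$. It has Lipschitz constant at most $24HL_k/L_{k+1}$, and vanishes at distance greater than $L_{k+1}$ from $I$.
\end{lemma}

\begin{proof}
Write $\ell=HL_k$ and $L=L_{k+1}$. The \emph{offset} of a point $(n,j)$ is $j-P(n)$. Let $Z$ be the set of $k$-bad points with $n\in I$ whose offset is at most $10\ell$ in absolute value. If $(n,j),(n',j')\in Z$ and $|n-n'|\le L/2$, then both points lie within $L$ of $(n,\lfloor P(n)\rfloor)$. By \eqref{rule}, they are less than $\ell$ apart. Thus $Z$ splits into clusters of diameter less than $\ell$, and points of different clusters have first coordinates more than $L/2$ apart. Within a cluster, the offsets differ by less than $2\ell$.

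Choose a point $(n_0,j_0)$ in each cluster. If its offset is less than $3\ell$ in absolute value, associate with the cluster the function
\[
x\mapsto6\ell\max\{0,\ 1-4|x-n_0|/L\}.
\]
Let $\Delta$ be the sum of these functions. Their supports are disjoint, so $\Delta$ has the stated size, support and Lipschitz constant.

Suppose that $n\in I$ and that $(n,j)=(n,\lfloor P(n)+\Delta(n)\rfloor)$ is $k$-bad. Its offset is within $1$ of $\Delta(n)$, so it belongs to a cluster. If no function is associated with this cluster, then $\Delta(n)=0$, whereas the offset exceeds $\ell$ in absolute value. Otherwise $\Delta(n)\ge5.9\ell$ by \eqref{scales}, whereas the offset is less than $5\ell$. As $\ell\ge2$, both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drift}]
Put $N_k=\exp(2^k/8)$, and note that
\[
\log L_{k+1}\ll(3/2)^k=o(\log N_k).
\]
Consider the points $(n,j)\in\Z^2$ with
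\begin{equation}\label{box}
N_k\le n\le N_{k+1},\qquad|j|\le L_{k+1}.
\end{equation}
There are at most $\exp(2^k/4+o(2^k))$ of them. For large $k$ they satisfy $|j|\le\eta n$. By \eqref{equi} and Lemma \ref{recursion}, each of them is $k$-bad with $\nu$-probability at most
\[
e^{-2^k}+O(e^{C_1L_k-\eta N_k})\ll e^{-2^k}.
\]
By the Borel--Cantelli lemma, for $\nu$-almost every $\alpha$ there is $k_0$ such that, for all $k\ge k_0$, no point satisfying \eqref{box} is $k$-bad. Fix such an $\alpha$, and increase $k_0$ so that $N_{k+1}-L_{k+1}\ge N_k$ for $k\ge k_0$.

Let $K>k_0$. We construct functions $P_K,P_{K-1},\dots,P_0$ such that $P_k$ is $k$-clear on $[N_{\max\{k,k_0\}},N_{K+1}]$. Take $P_K=0$. Given $P_{k+1}$, apply Lemma \ref{detour} on the interval
\[
I=[N_{\max\{k+1,k_0\}},\,N_{K+1}]
\]
to obtain $\Delta_k$, and put $P_k=P_{k+1}+\Delta_k$. All of these functions are $1$-Lipschitz, by \eqref{scales}, and $P_k$ is $k$-clear on $I$. If $k<k_0$, nothing more is required. If $k\ge k_0$, then $\Delta_k$ vanishes to the left of $N_k$, and the same holds for every larger index. On $[N_k,N_{k+1})$ we therefore have $P_k=\Delta_k\in[0,L_{k+1}]$, so $P_k$ is $k$-clear there too, by the choice of $k_0$.

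The resulting function $P_0$ is $0$-clear on $[N_{k_0},N_{K+1}]$. For $k\ge k_0$ and $x<N_{k+1}$, it satisfies
\[
0\le P_0(x)\le\sum_{i\le k}6HL_i\le L_{k+1}.
\]
Let $K\to\infty$ along a subsequence on which $P_0$ converges locally uniformly, and $\lfloor P_0(n)\rfloor$ is eventually constant for each integer $n$. The limit $P$ is $1$-Lipschitz, and $0\le P(x)\le x^{o(1)}$ as $x\to\infty$. For all large $x$, the point $(x,P(x))$ is within a bounded distance of some $z\in\Z^2$ which is not $0$-bad. The lattice $a^z\Lambda_\alpha$ then has no non-zero vector shorter than $\eps$. Hence, writing $\tau(x)=t(x,P(x))$, there is $\eps'\in(0,1)$ such that every non-zero vector of $a(\tau(x))\Lambda_\alpha$ has supremum norm at least $\eps'$, for all $x\ge0$.

Define $\psi_i(q)=\exp(-\tau_i(\log q))$. The functions $\tau_i$ are Lipschitz and increasing, by the choice of $\kappa$. Their sum is $x$, and $|\tau_i(x)-w_ix|\le P(x)$. It remains to verify \eqref{bad}. Given $q\in\N$, take $x=\log(2q/\eps')$, and let $p\in\Z^d$ be nearest to $q\alpha$. The last coordinate of $a(\tau(x))(q\alpha-p,q)$ equals $\eps'/2$, so for some $i$ we have
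\[
\eps'\le e^{\tau_i(x)}\langle q\alpha_i\rangle\ll\frac{\langle q\alpha_i\rangle}{\psi_i(q)} .
\]
This gives \eqref{bad}, and completes the proof.
\end{proof}

\begin{thebibliography}{ABMST}

\bibitem[AM]{AM} R. Akhunzhanov and N. Moshchevitin, \emph{On badly approximable vectors}, arXiv:2002.00433.

\bibitem[ABMST]{ABMST} P. Arnoux, V. Berth\'e, M. Minervino, W. Steiner and J. M. Thuswaldner, \emph{Nonstationary Markov partitions and multidimensional continued fraction algorithms}, arXiv:2508.16441.

\bibitem[BQ]{BQ} Y. Benoist and J.-F. Quint, \emph{Random walks on finite volume homogeneous spaces}, Invent. Math. 187 (2012).

\bibitem[BST]{BST} V. Berth\'e, W. Steiner and J. M. Thuswaldner, \emph{On the second Lyapunov exponent of some multidimensional continued fraction algorithms}, Math. Comp. 90 (2021).

\bibitem[BG]{BG} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems for Diophantine approximants}, Math. Ann. 374 (2019).

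\bibitem[CY]{CY} S. Chow and L. Yang, \emph{Effective equidistribution for multiplicative Diophantine approximation on lines}, Invent. Math. 235 (2024).

\bibitem[Dan]{Dani} S. G. Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. 359 (1985).

\bibitem[DRS]{DRS} B. Durand, A. Romashchenko and A. Shen, \emph{Fixed-point tile sets and their applications}, J. Comput. System Sci. 78 (2012).

\bibitem[EKL]{EKL} M. Einsiedler, A. Katok and E. Lindenstrauss, \emph{Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann. of Math. 164 (2006).

\bibitem[Ell]{Ell} G. A. Elliott, \emph{On totally ordered groups, and $K_0$}, in Ring Theory (Waterloo, 1978), Lecture Notes in Math. 734, Springer, 1979.

\bibitem[EM]{EM} A. Eskin and G. Margulis, \emph{Recurrence properties of random walks on finite volume homogeneous manifolds}, in Random Walks and Geometry, de Gruyter, 2004.

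\bibitem[EMM]{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998).

\bibitem[G\'ac]{Gacs} P. G\'acs, \emph{Reliable cellular automata with self-organization}, J. Stat. Phys. 103 (2001).

\bibitem[Gal]{Gal} P. Gallagher, \emph{Metric simultaneous Diophantine approximation}, J. London Math. Soc. 37 (1962).

\bibitem[Ger]{Ger} O. N. German, \emph{Geometry of Diophantine exponents}, arXiv:2210.16553.

\bibitem[KKLM]{KKLM} S. Kadyrov, D. Kleinbock, E. Lindenstrauss and G. A. Margulis, \emph{Singular systems of linear forms and non-escape of mass in the space of lattices}, J. Anal. Math. 133 (2017).

\bibitem[KM98]{KM98} D. Kleinbock and G. A. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998).

\bibitem[KM99]{KM99} D. Kleinbock and G. A. Margulis, \emph{Logarithm laws for flows on homogeneous spaces}, Invent. Math. 138 (1999); erratum, Invent. Math. 211 (2018).

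\bibitem[KM12]{KM12} D. Kleinbock and G. A. Margulis, \emph{On effective equidistribution of expanding translates of certain orbits in the space of lattices}, in Number Theory, Analysis and Geometry, Springer, 2012.

\bibitem[Lag]{Lag} J. C. Lagarias, \emph{The quality of the Diophantine approximations found by the Jacobi--Perron algorithm and related algorithms}, Monatsh. Math. 115 (1993).

\bibitem[Sch70]{Sch} W. M. Schmidt, \emph{Simultaneous approximation to algebraic numbers by rationals}, Acta Math. 125 (1970).

\bibitem[Sch00]{Schw} F. Schweiger, \emph{Multidimensional Continued Fractions}, Oxford University Press, 2000.

\bibitem[Ske]{Ske} A. Skenderi, \emph{Free semigroups of large critical exponent}, arXiv:2502.02003.

\bibitem[Wen]{Wen} R. Wen, \emph{Sublinearly Morseness in higher rank symmetric spaces}, arXiv:2504.12448.

\end{thebibliography}
\end{document}
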